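\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sC}{\underline{\mathcal{C}}_2}
\newcommand{\Cbar}{\overline{\mathcal{C}}_M}
\newcommand{\Dbar}{\overline{\mathcal{D}}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\KS}{\mathrm{K}(S)}
\newcommand{\DS}{\mathrm{D}(S)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
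\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Explicit equivalences for the $A_\infty$ singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
August, Cheung, Faber, Gratz and Schroll proved that the stable category of $\Z$-graded MCM modules over the $A_\infty$ curve singularity is equivalent to the completed cluster categories of Fisher and of Paquette--Y{\i}ld{\i}r{\i}m, and that its generically free part is equivalent to the cluster category of Holm--J{\o}rgensen. We give an elementary proof by writing down the three functors. The first is an inclusion, the second is a tensor product, and the third sets $t=0$ in a matrix factorization of $t$ and deletes some rows and columns. The proof needs no formality theorem, no derived Morita theory and no prior description of the morphisms in the cluster categories.
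\end{abstract}

\maketitle

\section{Introduction}

Cluster categories of infinite type $A$ have been constructed in several quite different ways. This paper shows that the constructions attached to the $\infty$-gon and its completion can be compared by linear algebra over a polynomial ring in one variable.

Let $S=\C[y]$ be the differential graded (dg) algebra with $y$ in degree $-1$ and zero differential. Holm and J{\o}rgensen \cite{HJ} found the combinatorics of the $\infty$-gon in the derived category $\mathrm{D^f}(S)$ of dg modules with finite dimensional cohomology. There are two ways of adding arcs which end at the accumulation point. Fisher \cite{Fisher} adjoins homotopy colimits to $\mathrm{D^f}(S)$, and obtains a category $\Dbar$. Paquette and Y{\i}ld{\i}r{\i}m \cite{PY} form a Verdier quotient $\Cbar$ of a larger cluster category of Igusa and Todorov \cite{IT}. Here $M$ is a set of marked points on the circle with a single, two-sided, accumulation point.

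August, Cheung, Faber, Gratz and Schroll relate all three to the category $\cC_2$ of $\Z$-graded maximal Cohen--Macaulay (MCM) modules over $\C[x,y]/(x^2)$, where $\deg x=1$ and $\deg y=-1$. We give a new proof of their main result \cite[Theorems 1.1 and 1.2]{ACFGS}, which has two parts.

\begin{theorem}[Corollary \ref{C:HJ}]\label{T:1}
Let $\cC_2^{\mathrm f}\subset\cC_2$ consist of the generically free modules. Regarding $x$ as a differential gives a triangle equivalence from the stable category $\sC^{\mathrm f}$ to $\mathrm{D^f}(S)$.
\end{theorem}

\begin{theorem}[Propositions \ref{P:Fisher}, \ref{P:PY}]\label{T:2}
The functors $\Fbar$ and $G$ defined in Section \ref{S:equivalences} are triangle equivalences
\[
\Cbar\xrightarrow{\ \Fbar\ }\sC\xrightarrow{\ G\ }\Dbar .
\]
\end{theorem}

The proof in \cite{ACFGS} finds a generator with graded endomorphism ring $\C[y]$ in each of these categories. For this it draws on the classification of Buchweitz, Greuel and Schreyer \cite{BGS}, and on the computations of morphisms, compositions and triangles in \cite{Fisher,IT,PY}. It then applies Kadeishvili's criterion for intrinsic formality and Keller's Morita theorem, which requires a dg enhancement of each category. The same method is applied to the $D_\infty$ singularity in \cite{CGKLRS}. Godinho and Murphy \cite{GM} also use intrinsic formality to describe Paquette--Y{\i}ld{\i}r{\i}m completions in general as perfect derived categories. A different comparison, with metric completions, is due to Cummings and Gratz \cite{CG} and Matou\v{s}ek \cite{Mat}.

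Our main observation is that the equivalence with $\Cbar$ comes from an exact functor $F$ between Frobenius categories. An object of the Igusa--Todorov category is a square matrix $d$ over $\C[[t]]$ with $d^2=t$, whose rows and columns are labelled by marked points. We set $t=0$, delete the rows and columns whose labels are to be collapsed to the accumulation point, and record the remaining labels by powers of $y$. The result is a graded MCM module. A morphism between such modules is lifted by lifting one column vector for each indecomposable summand of its source. This gives fullness, and faithfulness follows formally. In particular, we never compute a morphism space in the Verdier quotient, nor do we enhance it. The functor $G$ is the tensor product with $\C[y^{\pm1}]/y\C[y]$.

Apart from textbook homological algebra, the one result we quote is that the Igusa--Todorov category is Frobenius, which is needed to define $\Cbar$ at all. The applications to cluster tilting and mutation in \cite[Sections 4 and 5]{ACFGS} are not revisited.

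Several ingredients are known, although we include their proofs. Reading $x$ as a differential, and the description of Fisher's homotopy colimits as modules, are taken from \cite[Section 3]{ACFGS}; see also Ringel and Zhang \cite{RZ} for Gorenstein projective modules as differential modules. Lemma \ref{L:normal} is the graded Smith normal form, in the guise of Barannikov's normal form for filtered complexes \cite{Bar}. That dg $S$-modules are determined by their cohomology is found in \cite{KYZ}. The functor $G$ is a graded version of the Matlis equivalence \cite{Matlis}, and the passage from full to faithful is an argument of Rickard \cite[proof of Theorem 2.1]{Rickard}.

\section{Modules over the $A_\infty$ curve singularity}

Let $S=\C[y]\subset R=\C[x,y]/(x^2)$, graded as above, and write $N(j)_n=N_{j+n}$ for the grading shift. As $R$ is finite over $S$, a finitely generated graded $R$-module is MCM exactly when it is free over $S$. So an object of $\cC_2$ is a graded free $S$-module of finite rank with an $S$-linear endomorphism $x$ of degree $1$ and square zero. The category $\cC_2$ is Frobenius, and its projective-injective objects are the graded free $R$-modules of finite rank.

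\subsection{A normal form}
Let $e_a$ denote a generator of degree $a$. For integers $a<b$ define objects of $\cC_2$ by
\begin{align*}
A_a&=Se_a, & xe_a&=0,\\
A_{a,b}&=Se_a\oplus Se_b, & xe_a&=y^{b-a-1}e_b,\qquad xe_b=0.
\end{align*}
Then $A_{a,a+1}\cong R(-a)$, and there is an $S$-split exact sequence
\begin{equation}\label{E:ses}
0\to A_b\to A_{a,b}\to A_a\to0 .
\end{equation}

\begin{lemma}\label{L:normal}
Every $N\in\cC_2$ is a finite direct sum of modules of the form $A_a$ and $A_{a,b}$.
\end{lemma}

\begin{proof}
Let $K=\ker x\subset N$. Both $K$ and $N/K\subset N(1)$ are graded free over $S$. Hence $N=L\oplus K$ as graded $S$-modules, and $x$ is given by an injective map $L\to K$. In homogeneous bases, the entries of its matrix are scalar multiples of powers of $y$. If $L\neq0$, a nonzero entry with least exponent divides all the others, so homogeneous changes of basis clear the rest of its row and column. This splits off a summand $A_{a,b}$, and we use induction on the rank. If $L=0$, then $N$ is a sum of modules $A_a$.
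\end{proof}

\subsection{Generically free modules}
For a graded $R$-module $N$ put $H(N)=\ker x/\im x$. Then
\begin{equation}\label{E:H}
H(A_a)\cong S(-a),\qquad H(A_{a,b})\cong\bigl(S/(y^{b-a-1})\bigr)(-b).
\end{equation}

\begin{dfn}
A module $N\in\cC_2$ is \emph{generically free} if $N[y^{-1}]$ is graded free over $R[y^{-1}]$. These modules form the full subcategory $\cC_2^{\mathrm f}$.
\end{dfn}

\begin{lemma}\label{L:free}
A module $N\in\cC_2$ is generically free if and only if $\dim_\C H(N)<\infty$.
\end{lemma}

\begin{proof}
By \eqref{E:H}, the second condition says that no $A_a$ occurs in the decomposition of Lemma \ref{L:normal}. In that case $N$ is generically free, since $A_{a,b}[y^{-1}]$ is free on $e_a$. Conversely, if $N$ is generically free then $H(N)[y^{-1}]=H(N[y^{-1}])=0$, so no $A_a$ occurs.
\end{proof}

\section{The three equivalences}\label{S:equivalences}

In this section we construct the functors one at a time. We use the standard fact that an exact functor between Frobenius categories which preserves projective-injective objects induces a triangle functor between the stable categories \cite[Section I.2]{Happel}.

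\subsection{Dg modules over $\C[y]$}
A right dg $S$-module is the same thing as a graded $R$-module, with $x$ as the differential. A morphism is null-homotopic if it equals $xh+hx$ for an $S$-linear map $h$ of degree $-1$. The homotopy category $\KS$ is the stable category of the Frobenius category of all dg modules, with the $S$-split exact sequences as conflations and the contractible modules as projective-injectives \cite[Section 2]{Keller}. Its quotient by the acyclic modules is the derived category $\DS$. We write $\Sigma$ for the suspension.

A dg module $N$ is \emph{K-projective} if $\Hom_{\KS}(N,-)$ vanishes on acyclic modules, and \emph{K-injective} if $\Hom_{\KS}(-,N)$ does. Each class is closed under shifts and $S$-split extensions, and $S$ is K-projective. The map $\Hom_{\KS}(L,N)\to\Hom_{\DS}(L,N)$ is bijective whenever $L$ is K-projective or $N$ is K-injective.

\subsection{$\cC_2$ and the Holm--J{\o}rgensen category}

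\begin{proposition}\label{P:inclusion}
The inclusion of $\cC_2$ into dg modules induces fully faithful triangle functors $\sC\to\KS$ and $\sC\to\DS$. The essential image of the second consists of the dg modules whose cohomology is finitely generated over $S$.
\end{proposition}

\begin{proof}
Short exact sequences in $\cC_2$ split over $S$, and $R$ is contractible, via $h(1)=0$ and $h(x)=1$. So we have a full triangle functor $\sC\to\KS$. It is faithful, since a null-homotopic map $xh+hx\colon L\to N$ in $\cC_2$ is the composite of the $R$-linear map
\[
L\to R\otimes_SN,\qquad l\mapsto x\otimes h(l)+1\otimes h(xl),
\]
with the multiplication map, and $R\otimes_SN$ is free over $R$. As $A_a=\Sigma^{-a}S$, every object of $\cC_2$ is K-projective by \eqref{E:ses} and Lemma \ref{L:normal}. Thus $\sC\to\DS$ is fully faithful too.

Objects of $\cC_2$ have finitely generated cohomology. Conversely, let $N$ be a dg module with $H(N)$ finitely generated. Write $H(N)$ as a finite direct sum of cyclic graded modules, and consider a summand generated by the class of a cycle $z$ of degree $b$. If the summand is free, map $A_b$ to $N$ by $e_b\mapsto z$. If its annihilator is $(y^n)$, then $y^nz=xw$ for some $w$ of degree $a=b-n-1$, and we map $A_{a,b}$ to $N$ by $e_a\mapsto w$ and $e_b\mapsto z$. By \eqref{E:H}, the sum of these maps is a quasi-isomorphism.
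\end{proof}

Together with Lemma \ref{L:free}, this gives Theorem \ref{T:1}.

\begin{cor}\label{C:HJ}
The inclusion induces a triangle equivalence $\sC^{\mathrm f}\to\mathrm{D^f}(S)$. \qed
\end{cor}

\subsection{$\cC_2$ and Fisher's completion}
For $i\geq0$ and $n\in\Z$ let $X_i=S/(y^{i+1})$, and let $E_n$ be the homotopy colimit of
\begin{equation}\label{E:system}
\Sigma^nX_0\xrightarrow{y}\Sigma^{n-1}X_1\xrightarrow{y}\Sigma^{n-2}X_2\xrightarrow{y}\cdots .
\end{equation}
Fisher's category is the full subcategory $\Dbar=\add\{\Sigma^nX_i,E_n\mid i\geq0,\ n\in\Z\}$ of $\DS$, see \cite[Definition 1.5]{Fisher}.

Let $E=S[y^{-1}]/yS$, with zero differential. It has one basis vector $y^{-i}$ in each degree $i\geq0$. For $n=0$, the system \eqref{E:system} is the chain of submodules $Sy^{-i}\cong\Sigma^{-i}X_i$ of $E$. The homotopy colimit of a sequence of maps of dg modules is its colimit, so $E_n\cong\Sigma^nE$.

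\begin{lemma}\label{L:E}
The dg module $E$ is K-injective, and its homogeneous $S$-linear endomorphisms are given by multiplication with unique homogeneous elements of $S$.
\end{lemma}

\begin{proof}
For a graded $S$-module $N$, restriction to degree $0$ is a bijection from the $S$-linear maps $N\to E$ of degree $0$ to $\Hom_\C(N_0,\C)$. Indeed, the unique extension of a functional $\lambda$ sends $v\in N_i$ to $\lambda(y^iv)y^{-i}$ for $i\geq0$, and vanishes in negative degrees. So for a dg module $N$, the complex of $S$-linear maps $N\to E$ is the graded $\C$-dual of $N$, which is acyclic if $N$ is. Taking $N=E(j)$ shows that the endomorphisms of $E$ of degree $-j$ have basis $y^j$ if $j\geq0$, and vanish otherwise.
\end{proof}

Put $G(N)=N\otimes_SE$, with $x$ acting on the first factor.

\begin{proposition}\label{P:Fisher}
The functor $G$ induces a triangle equivalence $\sC\to\Dbar$.
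\end{proposition}

\begin{proof}
Since $G$ preserves $S$-split sequences and homotopies, it induces a triangle functor $\sC\subset\KS\to\KS$. Let $L,N\in\cC_2$. They are free of finite rank over $S$, so by Lemma \ref{L:E} the rule $f\mapsto f\otimes1$ identifies the $S$-linear maps $L\to N$ of any given degree with those $GL\to GN$. It therefore identifies both chain maps and homotopies. Moreover, $GN$ is K-injective by Lemmas \ref{L:normal} and \ref{L:E} and the sequence \eqref{E:ses}. Hence $G\colon\sC\to\DS$ is fully faithful.

It remains to find the image. The differential of $GA_{a,b}$ is the surjection $y^{b-a-1}\colon Ee_a\to Ee_b$, so $GA_{a,b}$ is quasi-isomorphic to the kernel of this surjection. Thus in $\DS$ we have
\[
GA_a\cong E_{-a},\qquad GA_{a,b}\cong\Sigma^{2-b}X_{b-a-2},
\]
where $X_{-1}=0$. By Lemma \ref{L:normal}, the essential image consists of all finite direct sums of the objects $\Sigma^nX_i$ and $E_n$. Finally, $\cC_2$ is Hom-finite with split idempotents, so it is Krull--Schmidt, and hence so is $\sC$. Idempotents therefore split in $\sC$, and the essential image is closed under direct summands. So it equals $\Dbar$.
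\end{proof}

\subsection{$\cC_2$ and the Paquette--Y{\i}ld{\i}r{\i}m completion}\label{S:PY}
We first write out the definition of $\Cbar$ in matrices. Label the marked points other than the accumulation point by $\Z$. Following \cite[Section 3]{PY}, replace the accumulation point by a second copy $\Z'$ of the integers. Cutting the circle open gives the totally ordered set
\[
Z=\Z\sqcup\Z',\qquad\text{with $\Z$ lying below $\Z'$.}
\]
We write $a+1$ for the successor of $a\in Z$.

Let $\Lambda=\C[[t]]$. Let $\cP$ be the category of finite direct sums of objects $P_a$, for $a\in Z$, where
\[
\Hom_\cP(P_a,P_b)=\begin{cases}\Lambda&\text{if $a\leq b$,}\\ t\Lambda&\text{if $a>b$,}\end{cases}
\]
and composition is matrix multiplication. This is the linearization of the cyclically ordered set $Z$ from \cite[Section 1.2]{IT}. The \emph{labels} of $V=\bigoplus_iP_{c_i}$ are the $c_i$. Thus a morphism $P_a\to V$ is a column vector over $\Lambda$ whose entries with label less than $a$ are divisible by $t$.

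The Igusa--Todorov category $\cF$ has as objects the pairs $(V,d)$, where $V\in\cP$ and $d$ is an endomorphism of $V$ such that $d^2=t$ and
\begin{equation}\label{E:strict}
\text{every entry $P_a\to P_b$ of $d$ with $a\geq b$ is divisible by $t$.}
\end{equation}
Its morphisms are those of $\cP$ which commute with $d$. Condition \eqref{E:strict} restates the requirement of \cite[Section 1.4]{IT} that $d$ factor through the sum of the maps $1\colon P_a\to P_{a+1}$. The arc with endpoints $a<b$ in $Z$ is the object
\[
B_{a,b}=\left(P_a\oplus P_b,\begin{pmatrix}0&t\\1&0\end{pmatrix}\right).
\]
By \cite[Theorem 1.4.7]{IT}, the sequences which are split exact in $\cP$ make $\cF$ a Frobenius category, whose projective-injective objects are the finite sums of the $B_{a,a+1}$. Every object of $\cF$ is a finite direct sum of arcs. This is also due to Igusa and Todorov, and Lemma \ref{L:arcs} gives a short proof.

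The stable category $\underline{\cF}$ is the discrete cluster category of $Z$. Let $\cN\subset\underline{\cF}$ consist of the finite sums of arcs with both endpoints in $\Z'$. The completion of Paquette and Y{\i}ld{\i}r{\i}m is by definition the Verdier quotient
\[
\Cbar=\underline{\cF}/\cN .
\]

We now define an additive functor $F$ from $\cP$ to graded free $S$-modules. Put $FP_a=Se_a$ for $a\in\Z$ and $FP_a=0$ for $a\in\Z'$. For $\lambda\colon P_a\to P_b$ with $a\leq b$ in $\Z$ put
\[
F(\lambda)(e_a)=\lambda(0)\,y^{b-a}e_b .
\]
For all other $a,b$ the only map $FP_a\to FP_b$ of degree $0$ is zero. To check functoriality it is therefore enough to consider $\lambda\colon P_a\to P_b$ and $\mu\colon P_b\to P_c$ with $a\leq c$ in $\Z$. If $a\leq b\leq c$, then $b\in\Z$ and clearly $F(\mu\lambda)=F(\mu)F(\lambda)$. Otherwise $t$ divides $\lambda$ or $\mu$, and both sides vanish. Note that $F$ is full.

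Let $(V,d)\in\cF$. By \eqref{E:strict} every entry of $F(d)$ is divisible by $y$, so the equation
\[
F(d)=yx
\]
defines an $S$-linear endomorphism $x$ of $FV$ of degree $1$. We may cancel $y$ in a free $S$-module. Hence $F(d)^2=F(t)=0$ gives $x^2=0$, and maps commuting with $d$ are sent to maps commuting with $x$. We obtain a functor $F\colon\cF\to\cC_2$, with
\begin{equation}\label{E:FB}
FB_{a,b}=\begin{cases}A_{a,b}&\text{if $a,b\in\Z$,}\\ A_a&\text{if $a\in\Z$ and $b\in\Z'$,}\\ 0&\text{if $a,b\in\Z'$.}\end{cases}
\end{equation}

\begin{lemma}\label{L:Fbar}
The functor $F$ induces a triangle functor $\Fbar\colon\Cbar\to\sC$ which is essentially surjective and reflects isomorphisms.
\end{lemma}

\begin{proof}
The functor $F$ is exact, being additive on $\cP$, and it preserves projective-injectives by \eqref{E:FB}. So it induces a triangle functor $\underline{\cF}\to\sC$, which is essentially surjective by Lemma \ref{L:normal}. By \eqref{E:H} and \eqref{E:FB}, the module $FB_{a,b}$ has nonzero cohomology, and so is not projective, unless $b=a+1$ or $a,b\in\Z'$. Hence the kernel of $\underline{\cF}\to\sC$ is exactly $\cN$. Thus $\Fbar$ exists and sends no nonzero object to zero. Applying this to cones shows that $\Fbar$ reflects isomorphisms.
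\end{proof}

\begin{proposition}\label{P:PY}
The functor $\Fbar\colon\Cbar\to\sC$ is a triangle equivalence.
\end{proposition}

\begin{proof}
\emph{Fullness.} By additivity it suffices to lift a homomorphism $g\colon FB_{a,b}\to FV$, where $(V,d)\in\cF$. We may assume $a\in\Z$, as otherwise $FB_{a,b}=0$. Choose $u\colon P_a\to V$ in $\cP$ with $F(u)(e_a)=g(e_a)$. Then
\[
F(du)(e_a)=g(yxe_a)=\begin{cases}y^{b-a}g(e_b)&\text{if $b\in\Z$,}\\ 0&\text{if $b\in\Z'$.}\end{cases}
\]
Let $\lambda$ be an entry of the column $du$ whose label $c$ lies in $\Z$ and satisfies $c<b$. If $c\geq a$, the corresponding coordinate of $F(du)(e_a)$ is $\lambda(0)y^{c-a}$, so the equation forces $\lambda(0)=0$. If $c<a$, then $\lambda(0)=0$ automatically.

Let $b'$ be the least element among $b$ and those labels of $V$ which lie in $\Z'$. Thus $b'=b$ if $b\in\Z$, and $b'\in\Z'$ otherwise. Every label of $V$ less than $b'$ lies in $\Z$ and is less than $b$. By the previous paragraph, the column $du$ therefore also defines a morphism $P_{b'}\to V$. As $b'\leq b$ and $d^2=t$, we have morphisms in $\cF$
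\[
B_{a,b}\xleftarrow{\ s\ }B_{a,b'}\xrightarrow{\ h\ }(V,d),\qquad
s=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad h=\begin{pmatrix}u&du\end{pmatrix}.
\]
The map $F(s)$ is the identity, so $s$ is invertible in $\Cbar$ by Lemma \ref{L:Fbar}. The $R$-linear maps $F(h)$ and $g$ agree on $e_a$. If $b\in\Z$ they also agree on $e_b$, because $y^{b-a-1}e_b=xe_a$ and $FV$ is free over $S$. Hence $g=\Fbar(hs^{-1})$.

\emph{Faithfulness.} Suppose $\Fbar(f)=0$, and complete $f$ to a triangle $X\xrightarrow{f}Y\xrightarrow{i}C\to\Sigma X$. Then $\Fbar(i)$ is a split monomorphism, so by fullness there is $r\colon C\to Y$ with $\Fbar(ri)=1$. By Lemma \ref{L:Fbar} the map $ri$ is invertible. Since $rif=0$, we get $f=0$.

Essential surjectivity was shown in Lemma \ref{L:Fbar}.
\end{proof}

This completes the proof of Theorem \ref{T:2}.

\begin{remark}
We have $A_a\cong\C[y](-a)$, and $A_{a,b}\cong(x,y^{b-a-1})(1-b)$ via $e_a\mapsto y^{b-a-1}$ and $e_b\mapsto x$. So by \eqref{E:FB}, the equivalence $\Fbar$ sends the finite arc $(a,b)$ to $(x,y^{b-a-1})(1-b)$, and the arc joining $a$ to the accumulation point to $\C[y](-a)$. This is exactly the labelling of modules by arcs in \cite[Section 4.2]{ACFGS}, through which extensions and cluster tilting subcategories are transferred to $\cC_2$ there.
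\end{remark}

\appendix

\section{Decomposition into arcs}

We keep the notation of Section \ref{S:PY}. The following result is due to Igusa and Todorov \cite{IT}. The proof is a variant of their argument by minimal depth \cite[Lemma 2.2.3]{ITcont}.

\begin{lemma}\label{L:arcs}
Every object $(V,d)$ of $\cF$ is a finite direct sum of objects $B_{a,b}$.
\end{lemma}

\begin{proof}
Let $V\neq0$. Since $d^2=t$, some entry $\lambda\colon P_a\to P_b$ of $d$ is a unit of $\Lambda$, and any such entry has $a<b$ by \eqref{E:strict}. Choose one for which the interval $[a,b]$ is minimal under inclusion. Write $\lambda=\pi d\iota$, where $\iota\colon P_a\to V$ and $\pi\colon V\to P_b$ are the coordinate inclusion and projection. By minimality, the column $d\iota$ has no unit entry with label less than $b$, and the row $\pi d$ has none with label greater than $a$. So they define morphisms $P_b\to V$ and $V\to P_a$, and we obtain morphisms in $\cF$
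\[
\begin{pmatrix}\iota&d\iota\end{pmatrix}\colon B_{a,b}\to(V,d),\qquad
\begin{pmatrix}\pi d\\ \pi\end{pmatrix}\colon(V,d)\to B_{a,b}.
\]
As $\pi\iota=0$, their composite is $\lambda$ times the identity of $B_{a,b}$. Since $\Lambda$ is local, $\cP$ is Krull--Schmidt, so this retract has a complement in $\cP$, to which $d$ restricts. The restriction satisfies \eqref{E:strict}, because that condition is preserved by composition with morphisms of $\cP$ on either side. Thus $B_{a,b}$ splits off in $\cF$, and we conclude by induction on the size of $d$.
\end{proof}

\end{document}
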